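\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\dvec}{{\boldsymbol{d}}}
\newcommand{\gvec}{{\boldsymbol{g}}}
\newcommand{\bvec}{{\boldsymbol{b}}}
\newcommand{\Gd}{\mathcal{G}_{\dvec}}
\newcommand{\Hd}{H_{\dvec}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}

\title{A short proof of the formula for the average number of
spanning trees in sparse graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Greenhill, Isaev, Kwan and McKay estimated the mean number of spanning trees
over all graphs with prescribed degrees, when there are $n$ vertices, the
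maximum degree is $\Delta$, and there are at least $n+\frac12\Delta^4$ edges.
We give a short proof of their formula, with a slightly smaller error term.
The main step is to encode a tree by the E\u{g}ecio\u{g}lu--Remmel bijection
after sorting its vertices by residual degree. The average over all trees can
then be estimated by the bounded differences inequality for a single random
permutation.
\end{abstract}

\section{Introduction}\label{s:intro}

Write $\tau(G)$ for the number of spanning trees of a graph $G$. Given positive
integers $\dvec=(d_1,\ldots,d_n)$ whose sum is even, choose $\Gd$ uniformly
among the simple graphs on $[n]=\{1,\ldots,n\}$ in which each vertex $j$ has
degree $d_j$, and put $\tau_\dvec=\tau(\Gd)$. We study $\E\tau_\dvec$ as
$n\to\infty$ through some infinite set of integers. The answer is expressed in
terms of
\[
 \Delta=\max_j d_j,\qquad d=\frac1n\sum_{j=1}^n d_j,\qquad
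 \hat d=\biggl(\,\prod_{j=1}^n d_j\biggr)^{\!1/n},\qquad
 R=\frac1n\sum_{j=1}^n(d_j-d)^2
\]
and, for $d>2$,
\[
 \Hd=\frac{(d-1)^{1/2}}{(d-2)^{3/2}\,n}
 \biggl(\frac{\hat d\,(d-1)^{d-1}}{d^{d/2}\,(d-2)^{d/2-1}}\biggr)^{\!n}.
\]

McKay~\cite{McK81} showed that $\E\tau_\dvec=\Theta(\Hd)$ if the degrees are
bounded and $d-2$ exceeds a positive constant. For regular graphs of fixed
degree, the limit of $\E\tau_\dvec/\Hd$ was determined by Greenhill, Kwan and
Wind~\cite{GKW}. Greenhill, Isaev, Kwan and McKay~\cite{GIKM} then dealt with
every sequence satisfying $\Delta^4\le(d-2)n$, and Aldosari and
Greenhill~\cite{AG} adapted their method to hypergraphs.

The purpose of this paper is to give a simpler proof of the main theorem
of~\cite{GIKM}. We obtain it in the following form.

\begin{thm}\label{main}
If $\Delta^4\le(d-2)n$, then $\dvec$ is graphical for all large $n$, and
\begin{align*}
 \E\tau_\dvec=\Hd\exp\biggl(\frac{6d^2-14d+7}{4(d-1)^2}
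  &+\frac{R}{2(d-1)^3}\\
  &+\frac{(2d^2-4d+1)R^2}{4(d-1)^4\,d^2}
   +O\biggl(\frac{\Delta^4}{(d-2)n}\biggr)\biggr).
\end{align*}
\end{thm}

We make two remarks.
\begin{itemize}
\item
Theorem~1.1 of~\cite{GIKM} has the same hypothesis and main terms, but its
error term contains the additional summand
\[
 \eta=\min\biggl\{\frac{\Delta^4}{(d-2)^2n},\
   \frac{\Delta^3\log n}{(d-2)n},\ \Delta(d-2)\biggr\}.
\]
It is therefore implied by Theorem~\ref{main}. The gain is at most a factor of
order $\log n$, which is attained, for example, when $\Delta=3$ and
$d-2=\Theta(n^{-1/4})$.
\item
The only nonelementary result that we quote is McKay's 1985 enumeration
theorem (Theorem~\ref{mckay} below), which is also the starting point
of~\cite{GIKM}. All other steps are proved here.
\end{itemize}

\subsection{Outline of the approach}\label{s:outline}

Assume from now on that $\Delta^4\le(d-2)n$, so that $d>2$ and $\Delta\ge3$. Set
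\[
 M=(d-2)n+2,\qquad N=(d-1)n=M+(n-2).
\]
We write $(a)_2=a(a-1)$ and $(2m-1)!!=(2m)!/(2^m m!)$. The next result is
McKay's, in the form in which it is used in~\cite{GIKM}.

\begin{thm}[{\cite[Theorem~4.6]{McK85}}]\label{mckay}
Let $g_1,\ldots,g_n$ be nonnegative integers with even sum $2m$ and maximum
$g_{\max}\ge1$, and let $X$ be a simple graph on $[n]$ with maximum degree
$x_{\max}$. Put $\hat\Delta=2+g_{\max}(\frac32g_{\max}+x_{\max}+1)$, and assume
that $\hat\Delta\le\varepsilon m$ for a constant $\varepsilon<\frac23$. Then,
uniformly as $n\to\infty$, there are
\[
 \frac{(2m-1)!!}{\prod_j g_j!}\,
 \exp\bigl(-\lambda-\lambda^2-\mu+O(\hat\Delta^2/m)\bigr)
\]
simple graphs with degrees $g_1,\ldots,g_n$ that are edge-disjoint from $X$,
where $\lambda=\frac1{4m}\sum_j(g_j)_2$ and
$\mu=\frac1{2m}\sum_{jk\in E(X)}g_jg_k$.
\end{thm}

The \emph{residual degrees} of a tree $T$ on $[n]$ are the numbers
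$g_j=d_j-\deg_T(j)$. Their sum is $M$. Call $T$ \emph{suitable} if they are all
nonnegative; no other tree can occur in $\Gd$. For a suitable tree, let
\[
 \lambda=\frac1{2M}\sum_{j=1}^n(g_j)_2,\qquad
 \mu=\frac1M\sum_{jk\in E(T)}g_jg_k,
\]
and put $\lambda_0=\frac1{2dn}\sum_j(d_j)_2$. Our first step is the same as
in~\cite[Lemma~1.4]{GIKM}.

\begin{lemma}\label{prob}
The sequence $\dvec$ is graphical for large $n$ and, uniformly over suitable
trees $T$,
\[
 \Pr(T\subseteq\Gd)=\frac{(M-1)!!}{(dn-1)!!}
 \biggl(\,\prod_{j=1}^n\frac{d_j!}{g_j!}\biggr)
 \exp\bigl(\lambda_0+\lambda_0^2-\lambda-\lambda^2-\mu+O(\Delta^4/M)\bigr).
\]
\end{lemma}

\begin{proof}
Theorem~\ref{mckay}, with the residual degrees and $X=T$, counts the ways to
extend $T$ to a graph with degrees $\dvec$. With degrees $\dvec$ and $X$ empty,
it counts all graphs with degrees $\dvec$. In both cases
$\hat\Delta\le\frac52\Delta^2$ and $2m\ge M\ge\Delta^4\ge9\Delta^2$, so the
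theorem applies with $\varepsilon=\frac59$. In particular the second count is
positive for large $n$. Now divide the first count by the second.
\end{proof}

The problem is to sum this expression over $T$, and the obstacle is that $\mu$
depends on the edges of $T$ as well as on its degrees. In~\cite{GIKM} the sum
is taken in two stages. Trees with a fixed degree sequence are handled by a
martingale that follows the Pr\"ufer process, whose increments are found from
an exact formula for edge probabilities. A second martingale, together with
hypergeometric moments up to order four, handles the sum over degree sequences.

We instead change the encoding. Once the vertices are sorted by residual
degree, the bijection of E\u{g}ecio\u{g}lu and Remmel~\cite{ER} turns $\mu$
into an explicit function of the code, up to an error that telescopes. The tree
and its degrees can then be generated together from one random word, and the
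exponent is, to the required accuracy, a Lipschitz function of at most $2M$
letters. Its mean is governed by a single number, the probability that two
given letters agree.

Several ideas here have earlier sources. The bijection of~\cite{ER} is a
relative of Joyal's~\cite{Joyal}, and such bijections were used to transfer
concentration from mappings to trees by Alon, Haber and Krivelevich~\cite{AHK}
and by Heilman~\cite{Heilman}. Closest to our argument, Heilman gives the
smallest labels to a prescribed independent set, so that the bijection changes
the number of its non-neighbours by at most one. Sorting by weight plays the
same role for us. Generating the degrees of the tree by sampling from $d_j-1$
copies of each vertex $j$ comes from~\cite[Section~5]{GIKM}. Addario-Berry and
Barrett~\cite{AB} build a rooted analogue of our random tree by a coalescent
process.

Section~\ref{s:conc} recalls the bounded differences inequality,
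Section~\ref{s:trees} describes the encoding, and Section~\ref{s:proof}
combines them to prove Theorem~\ref{main}.

\section{A concentration result}\label{s:conc}

The following standard inequality goes back to Maurey~\cite{Maurey}; see
also~\cite{McD}. We include the usual proof.

\begin{lemma}\label{conc}
Let $\omega$ be a uniformly random rearrangement of a fixed word. Suppose that
the real function $h=h(\omega)$ depends only on the first $r$ letters, and
changes by at most $\alpha>0$ when any two letters are exchanged. Then
\[
 \Var h\le r\alpha^2\qquad\text{and}\qquad
 e^{\E h}\le\E e^h\le e^{\E h+r\alpha^2/2}.
\]
\end{lemma}

\begin{proof}
Regard equal letters as distinguishable, and reveal the letters of $\omega$ in
order. Then $h-\E h=D_1+\cdots+D_r$, where $D_k$ is the change in the
conditional expectation of $h$ at step $k$. Condition on the first $k-1$
letters. If $u$ and $v$ are two candidates for the $k$th letter, then
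exchanging them is a bijection between the corresponding sets of completions.
So the possible values of $D_k$ differ by at most $\alpha$. They have mean
zero, whence $|D_k|\le\alpha$.

The $D_k$ are orthogonal, which gives the variance bound. By convexity,
$e^{D_k}\le\cosh\alpha+(D_k/\alpha)\sinh\alpha$, so the conditional mean of
$e^{D_k}$ is at most $\cosh\alpha\le e^{\alpha^2/2}$. Using this for
$k=r,\ldots,1$ proves the upper bound on $\E e^h$. The lower bound is Jensen's
inequality.
\end{proof}

\section{Encoding trees with vertex weights}\label{s:trees}

The bijection in the next lemma, with property~(i), is that of
E\u{g}ecio\u{g}lu and Remmel~\cite{ER}, up to the naming of the vertices.
Property~(ii) is the observation on which our proof rests.

\begin{lemma}\label{code}
Let $g_1,\ldots,g_n\in[0,\Delta]$, and let $g_1^*\ge\cdots\ge g_n^*$ be the
same numbers in sorted order. There is a bijection from words
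$\bvec=(b_2,\ldots,b_{n-1})\in[n]^{n-2}$ to trees $T$ on $[n]$ such that
\begin{itemize}
\item[\emph{(i)}] each $j\in[n]$ occurs exactly $\deg_T(j)-1$ times in $\bvec$;
\item[\emph{(ii)}]
$\displaystyle 0\le\sum_{jk\in E(T)}g_jg_k-\sum_{i=2}^{n-1}g_i^*\,g_{b_i}
 \le\Delta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Rename the vertices, and with them the letters, so that $g_i=g_i^*$ for
all~$i$. Given $\bvec$, draw an arc $i\to b_i$ for $2\le i\le n-1$. Following
arcs from any vertex leads to $1$, to $n$, or into a directed cycle (possibly a
loop). The cycles are disjoint. Let $c_1<\cdots<c_s$ be their least vertices,
where $s\ge0$, and put $c_0=1$. Replace the arc $c_t\to b_{c_t}$ by
$c_{t-1}\to b_{c_t}$ for each $t=1,\ldots,s$, and add the arc $c_s\to n$. This
opens the cycles and joins them into a path
\[
 1\to b_{c_1}\to\cdots\to c_1\to b_{c_2}\to\cdots\to c_2\to\cdots\to c_s\to n,
\]
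as in Figure~\ref{f:code}. There are now $n-1$ arcs and every vertex leads to
$n$, so the underlying graph is a tree $T$. Each vertex $j\ne n$ has one
outgoing arc and keeps its in-degree, while $n$ has no outgoing arc and gains
one incoming arc. This proves~(i).

Conversely, take any tree and direct its edges towards $n$. On the path from
$c_0=1$ to $n$, let $c_t$ be the least vertex that comes after $c_{t-1}$,
stopping when $c_{s+1}=n$. This cuts the interior of the path into segments,
which end at their least vertices $c_1<\cdots<c_s$. Delete the arcs leaving
$c_0,\ldots,c_s$, and close each segment into a cycle. The two constructions
are mutually inverse.

Finally, only the altered arcs contribute to the difference in~(ii), which
therefore equals
\[
 \sum_{t=1}^s(g_{c_{t-1}}-g_{c_t})\,g_{b_{c_t}}+g_{c_s}g_n.
\]
Since $g_{c_0}\ge g_{c_1}\ge\cdots\ge g_{c_s}$, every term is nonnegative, and
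the total is at most
$\Delta\bigl(\sum_{t=1}^s(g_{c_{t-1}}-g_{c_t})+g_{c_s}\bigr)=\Delta g_1
\le\Delta^2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.05,
  v/.style={circle,draw,inner sep=1.5pt,font=\small}]
\foreach \k/\x/\y in {1/0/0,4/1/0,2/2/0,3/3/0,7/4/0,5/1/1,6/4/1}{
  \node[v] (l\k) at (\x,\y) {\k};
  \node[v] (r\k) at (\x+6.5,\y) {\k};}
\foreach \p/\q in {4/2,5/4,6/7}{
  \draw[->] (l\p) -- (l\q);
  \draw[->] (r\p) -- (r\q);}
\draw[->,dashed] (l2) to[bend left=60] (l4);
\draw[->,dashed] (l3) to[out=-55,in=-125,looseness=7] (l3);
\node at (5.25,0.4) {$\longmapsto$};
\foreach \p/\q in {1/4,2/3,3/7}{\draw[->,dashed] (r\p) -- (r\q);}
\end{tikzpicture}
\caption{The word $(b_2,\ldots,b_6)=(4,3,2,4,7)$ and its tree. Here $c_1=2$ and
$c_2=3$. The altered arcs are dashed.}
\label{f:code}
\end{figure}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

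Take $d_j-1$ copies of each letter $j\in[n]$, making $N$ letters in all, and
arrange them in uniformly random order as
\[
 \omega=(a_1,\ldots,a_M,\ b_2,\ldots,b_{n-1}).
\]
Let $g_j$ be the number of occurrences of $j$ in the \emph{prefix}
$(a_1,\ldots,a_M)$, and let $g_1^*\ge\cdots\ge g_n^*$ be these numbers in
sorted order. Define
\[
 \lambda=\frac1{2M}\sum_{j=1}^n(g_j)_2,\qquad
 \nu=\frac1M\sum_{i=2}^{n-1}g_i^*\,g_{b_i},\qquad
 W=\lambda+\lambda^2+\nu.
\]
We first express the sum over trees in terms of $W$.

\begin{lemma}\label{reduce}
$\E\tau_\dvec=\Hd\exp\bigl(\lambda_0+\lambda_0^2+O(\Delta^4/M)\bigr)\,\E e^{-W}$.
\end{lemma}

\begin{proof}
For each possible value of $\gvec=(g_1,\ldots,g_n)$, fix a bijection as in
Lemma~\ref{code}. Let $T(\omega)$ be the image of $(b_2,\ldots,b_{n-1})$ under
the bijection selected by the prefix. By~(i), vertex $j$ has degree $d_j-g_j$
in $T(\omega)$. Thus $T(\omega)$ is suitable, its residual degrees are $\gvec$,
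and the two definitions of $\lambda$ agree. By~(ii), this tree has
$\mu=\nu+O(\Delta^2/M)$.

Conversely, a suitable tree $T$ determines $\gvec$ and then
$(b_2,\ldots,b_{n-1})$, while the prefix can be arranged in $M!/\prod_jg_j!$
ways. There are $N!/\prod_j(d_j-1)!$ words in total, so
\[
 \Pr\bigl(T(\omega)=T\bigr)=\frac{M!}{N!\,\hat d^{\,n}}
 \prod_{j=1}^n\frac{d_j!}{g_j!}.
\]
Summing Lemma~\ref{prob} over suitable trees now gives
\[
 \E\tau_\dvec=\frac{\hat d^{\,n}\,N!\,(M-1)!!}{(dn-1)!!\,M!}\,
 \exp\bigl(\lambda_0+\lambda_0^2+O(\Delta^4/M)\bigr)\,\E e^{-W}.
\]
Put $L=M-2=(d-2)n$, so that $M!/(M-1)!!=M\,2^{L/2}(L/2)!$. By Stirling's
formula, the fraction above is $e^{O(1/M)}$ times
\[
 \frac{\hat d^{\,n}\sqrt{2\pi N}\,(N/e)^N}
      {\sqrt2\,(dn/e)^{dn/2}\cdot L\sqrt{\pi L}\,(L/e)^{L/2}},
\]
and this equals $\Hd$ because $N=dn/2+L/2$.
\end{proof}

Trees play no further part. Next we show that $W$ may be replaced by its mean.

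\begin{lemma}\label{lipschitz}
We have $\E e^{-W}=\exp\bigl(-\E W+O(\Delta^4/M)\bigr)$ and
$\Var\lambda\le\Delta^2/M$.
\end{lemma}

\begin{proof}
The $g_j$ are nonnegative integers with sum $M$, so $g_i^*=0$ for $i>M$. Hence
$W$ depends only on the first $\min\{2M,N\}$ letters of $\omega$, and $\lambda$
only on the first $M$.

Exchange two letters of $\omega$. Either $\gvec$ is unchanged, or one entry
$g_j$ rises by~$1$ and another entry $g_k$ falls by~$1$. So $\lambda$ changes
by at most $\Delta/M$. Since $0\le\lambda\le\Delta/2$, its square changes by at
most $\Delta^2/M$.

Changing one entry of an integer vector by $1$ changes just one entry of its
sorted version. There are therefore at most four indices $i$ for which $g_i^*$
or $b_i$ changes, and for each of them $g_i^*g_{b_i}$ changes by at most
$\Delta^2$. Any other summand $g_i^*g_{b_i}$ is affected only if $\gvec$
changes and $b_i\in\{j,k\}$. There are at most $2\Delta$ such summands, and
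each changes by at most $\Delta$. Thus $\nu$ changes by at most $6\Delta^2/M$.

Now apply Lemma~\ref{conc} to $-W$ with $\alpha=8\Delta^2/M$, and to $\lambda$
with $\alpha=\Delta/M$.
\end{proof}

It remains to find the mean. Define
\[
 \ell=\frac{(d-2)\bigl(R+(d-1)(d-2)\bigr)}{2(d-1)^2}.
\]

\begin{lemma}\label{mean}
$\E W=3\ell+\ell^2+O(\Delta^2/M)$.
\end{lemma}

\begin{proof}
Any two distinct positions of $\omega$ carry the same letter with probability
\[
 q=\frac{\sum_j(d_j-1)_2}{(N)_2}
  =\frac{n\bigl(R+(d-1)(d-2)\bigr)}{N(N-1)}
  =\frac{2\ell}{M}\bigl(1+O(1/M)\bigr).
\]
Now $g_{b_2}$ counts the positions in the prefix that agree with $b_2$, and
$2M\lambda$ counts the ordered pairs of distinct positions in the prefix that
agree with each other. Hence $\E g_{b_2}=Mq$ and $\E\lambda=(M-1)q/2$. The
first identity shows that $Mq\le\Delta$, so $\ell=O(\Delta)$ and
\[
 \E g_{b_2}=2\ell+O(\Delta/M),\qquad \E\lambda=\ell+O(\Delta/M).
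\]
By Lemma~\ref{lipschitz},
$\E\lambda^2=(\E\lambda)^2+\Var\lambda=\ell^2+O(\Delta^2/M)$. Finally, given
the prefix, all the $b_i$ have the same distribution. Therefore
\[
 \E\nu=\E\biggl(\frac{M-g_1^*-g_n^*}{M}\,g_{b_2}\biggr)=2\ell+O(\Delta^2/M).
\]
Adding the estimates for $\E\lambda$, $\E\lambda^2$ and $\E\nu$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{prob} shows that $\dvec$ is graphical for large $n$, and
Lemmas~\ref{reduce}--\ref{mean} give
\[
 \E\tau_\dvec
 =\Hd\exp\bigl(\lambda_0+\lambda_0^2-3\ell-\ell^2+O(\Delta^4/M)\bigr).
\]
Completing the squares, we find that
\begin{align*}
 \lambda_0+\lambda_0^2-3\ell-\ell^2
 &=2+\tfrac14(2\lambda_0+1)^2-\tfrac14(2\ell+3)^2\\
 &=2+\frac14\biggl(d+\frac Rd\biggr)^{\!2}
    -\frac14\biggl(d+\frac1{d-1}+\frac{(d-2)R}{(d-1)^2}\biggr)^{\!2}\\
 &=\frac{6d^2-14d+7}{4(d-1)^2}+\frac{R}{2(d-1)^3}
    +\frac{(2d^2-4d+1)R^2}{4(d-1)^4\,d^2}.
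\end{align*}
Since $M>(d-2)n$, the theorem follows.
\end{proof}

\end{document}
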